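\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wh}{\widehat}
\newcommand{\ctimes}{\mathbin{\widehat{\otimes}}}

\begin{document}
\title[Coherence of profinite $3$-manifold groups]{Coherence of profinite $3$-manifold groups and of Galois groups with restricted ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A profinite group is coherent if each of its topologically finitely generated closed subgroups has a finite profinite presentation. We prove the profinite version of Scott's theorem: the profinite completion of every finitely generated $3$-manifold group is coherent. The number of relations of a closed subgroup is bounded linearly in its number of generators.

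The same method gives an arithmetic counterpart. If $\Sigma$ is a set of primes that are invertible in a ring of $S$-integers of a number field, then the maximal prosolvable pro-$\Sigma$ quotient of its \'etale fundamental group is coherent.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Profinite completions of $3$-manifold groups}
A profinite group is {\bf coherent} if every closed subgroup that is topologically finitely generated is finitely presented as a profinite group. Scott \cite{Sc73a,Sc73b} proved that the fundamental groups of $3$-manifolds have the corresponding abstract property. We show that his theorem survives profinite completion.

\begin{thm}\label{main}
Let $\pi$ be a finitely generated fundamental group of a $3$-manifold. Then $\wh\pi$ is coherent. Moreover, there is a constant $C=C(\pi)$ such that every closed subgroup of $\wh\pi$ generated by $d$ elements has a presentation with at most $d$ generators and at most $Cd$ relations.
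\end{thm}

This is not a formal consequence of Scott's theorem. A closed subgroup of $\wh\pi$ can meet $\pi$ trivially, and then there is no covering space in which to look for a compact core. In a general profinite completion, even the closure of a finitely presented subgroup can fail to be finitely presented. For example, the symmetric square maps $\SL_2(\wh\Z)$ to $\SL_3(\wh\Z)=\wh{\SL_3(\Z)}$ with the infinitely generated central kernel $\prod_p\{\pm1\}$.

Wilton and Zalesskii \cite{WZ17} classified the finitely generated pro-$p$ subgroups of $\wh\pi$, and Lopes and Zalesskii \cite{LZ} studied the prosolvable ones. The work closest to ours is that of Shusterman \cite{Sh}, who proved that the \'etale fundamental group of a smooth projective curve over a finite field is coherent. His argument also applies to a $3$-manifold that fibres over the circle, so the virtually fibred case of Theorem~\ref{main} is essentially his. It does not apply to closed graph manifolds with no fibred cover, or to connected sums.

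The proof has two steps. The first is an inequality which allows us to replace the cyclic quotient of a fibred group by any $p$-adic analytic quotient.

\begin{thm}\label{rank}
Let $\OO$ be a finite field of characteristic $p$ or the ring of integers of a finite extension of $\Q_p$, and let $k$ be its residue field. Let $H$ be a profinite group and $N$ a closed normal subgroup such that $H/N$ is a $p$-adic analytic pro-$p$ group. Let $T$ be a finitely generated free $\OO$-module with a continuous action of $H$, and put $M=k\otimes_\OO T$. Assume that:
\begin{enumerate}
\item $H_1(H,M)$ is finite,
\item $H_3(H,M)=0$ and
\item $H_2(N,T)=0$.
\end{enumerate}
Then $\dim_k H_2(H,M)\le \dim_k H_1(H,M)$.
\end{thm}

The underlying principle, that in dimension two the generic vanishing of second homology bounds the relation module, is due to Jaikin-Zapirain and Linton \cite{JL25} for abstract groups. We can apply Theorem~\ref{rank} because every closed aspherical $3$-manifold is finitely covered by a torus bundle or by a manifold whose group is free-by-nilpotent.

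The second step deals with connected sums. A closed subgroup $H$ of a free product acts on the space of cosets of the factors, and we combine information about the stabilisers, as is done for abstract group pairs in \cite{JLS25}. Two points need care in the profinite setting. We do not know that the stabilisers are finitely generated or that the non-trivial ones lie in finitely many conjugacy classes, so Theorem~\ref{rank} is stated without finite generation. Also, Sol manifolds give stabilisers with non-zero $H^2$ and vanishing $H^1$. We count these by twisting with a character of $H$.

The first step also has the following consequence. Goodness is recalled in Section~\ref{sec:prelim}.

\begin{cor}\label{freebycyclic}
The profinite completion of a finitely generated, good, virtually free-by-cyclic group is coherent. In particular, this holds for finitely generated one-relator groups with torsion.
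\end{cor}

\subsection{Galois groups with restricted ramification}
Arithmetic topology compares $3$-manifolds both with curves over finite fields and with rings of integers. It is therefore natural to ask for Shusterman's theorem over number fields. For a number field $K$ and a set of places $S$, let $K_S$ be the maximal extension of $K$ unramified outside $S$.

\begin{thm}\label{galois}
Let $K$ be a number field and $\Sigma$ a set of primes. Let $S$ be a set of places of $K$ containing the archimedean places and the places above $\Sigma$. Then the maximal prosolvable pro-$\Sigma$ quotient $G$ of $\Gal(K_S/K)$ is coherent.

If $K$ is totally imaginary or $2\notin\Sigma$, then every closed subgroup of $G$ generated by $d$ elements has a presentation with at most $d$ generators and at most $d$ relations.
\end{thm}

By the theorems of Feit--Thompson and Burnside, the word ``prosolvable'' is redundant if $2\notin\Sigma$ or $|\Sigma|\le 2$. In the function field case, the geometric fundamental group has very small second cohomology. The corresponding statement for the cyclotomic tower of a number field is Iwasawa's conjecture $\mu=0$, which is open. We avoid it by lifting modules to characteristic zero, and this is why Theorem~\ref{rank} allows $p$-adic coefficients.

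Unlike Theorem~\ref{main}, Theorem~\ref{galois} is a partial answer. We do not prove that the whole group $\Gal(K_S/K)$ is coherent; see Remark~\ref{limits}.

Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:rank} we prove Theorem~\ref{rank} and Corollary~\ref{freebycyclic}. Section~\ref{sec:asph} treats closed aspherical $3$-manifolds. In Section~\ref{sec:free} we study free products and prove Theorem~\ref{main}. Theorem~\ref{galois} is proved in Section~\ref{sec:galois}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
For profinite groups, generation is topological and (co)homology is continuous. We use \cite{RZ,NSW} for the standard facts about them. Let $H$ be a profinite group and $M$ a finite-dimensional $H$-module over a finite field $k$, with dual $M^*$. We put
\[
h^i(H,M)=\dim_kH^i(H,M)\in\Z_{\ge0}\cup\{\infty\}.
\]
The group $H_i(H,M)$ is the Pontryagin dual of $H^i(H,M^*)$. A cocycle is determined by its values on generators, so if $H$ is generated by $d$ elements, then
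\begin{equation}\label{h1}
h^1(H,M)\le d\dim M.
\end{equation}
The cohomology of a closed subgroup is the direct limit of the cohomology of the open subgroups containing it.

\subsection{Finite presentability}
We use Lubotzky's criterion in the following form.

\begin{thm}[{\cite[Theorems 0.2 and 0.3]{Lu01}}]\label{lubotzky}
Let $H$ be a profinite group generated by $d\ge1$ elements and let $c\ge0$ be an integer. Suppose that
\[
h^2(H,M)\le h^1(H,M)+c\dim M
\]
for every prime $p$ and every simple $\F_p[[H]]$-module $M$. Then $H$ has a presentation with at most $d$ generators and at most $d+c$ relations.
\end{thm}

We call a profinite group $G$ {\bf linearly coherent with constant $c$} if
\[
h^2(H,M)\le cd\dim M
\]
for every closed subgroup $H$ generated by $d\ge1$ elements, every prime $p$ and every finite $\F_p[[H]]$-module $M$. This property passes to closed subgroups, and it implies coherence by Theorem~\ref{lubotzky}.

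\begin{lem}\label{virtual}
If a profinite group $G$ has a linearly coherent open subgroup, then $G$ is linearly coherent.
\end{lem}

\begin{proof}
Let $G_0$ be an open normal subgroup of index $m$ that is linearly coherent with constant $c$. Let $H\le G$ be generated by $d$ elements. Then $H_0=H\cap G_0$ is generated by at most $md$ elements. With $Q=H/H_0$, the Hochschild--Serre spectral sequence gives
\begin{align*}
h^2(H,M)&\le h^2(H_0,M)+h^1\bigl(Q,H^1(H_0,M)\bigr)+h^2(Q,M^{H_0})\\
&\le (cmd+m^2d+m^2)\dim M.\qedhere
\end{align*}
\end{proof}

\subsection{Good groups}
An abstract group $\pi$ is {\bf good} if $H^i(\wh\pi,M)\to H^i(\pi,M)$ is an isomorphism for all $i$ and all finite $\pi$-modules $M$. By Shapiro's lemma, finite index subgroups of good groups are good. Fundamental groups of compact $3$-manifolds are good; see \cite{WZ10,Ca12} and the account in \cite{AFW}.

\subsection{Completed group algebras}
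Let $\OO$ be as in Theorem~\ref{rank} and let $\Gamma$ be a $p$-adic analytic pro-$p$ group, possibly trivial. Then $\Lambda=\OO[[\Gamma]]$ is local with residue field $k$. If $\Gamma_0$ is an open uniform subgroup, then $\Lambda$ is free of finite rank over $\F_p[[\Gamma_0]]$ or $\Z_p[[\Gamma_0]]$. These two rings are Noetherian domains \cite[Chapter 7]{DDMS}. So $\Lambda$ is Noetherian. Dividing the rank over the subring by the rank of $\Lambda$, we obtain a function $\rk\ge0$ on finitely generated $\Lambda$-modules. It is additive on short exact sequences and satisfies $\rk\Lambda=1$.

We also need the following fact. If $\Delta$ is a finitely generated nilpotent group, then $\F_p\Delta$ is Noetherian and its augmentation ideal $I$ has the Artin--Rees property \cite[Chapter 11]{Pa77}. Hence $I$-adic completion is exact on finitely generated $\F_p\Delta$-modules. The powers of $I$ define the same topology as the kernels of the maps $\F_p\Delta\to\F_p[\Delta/\Delta']$, where $\Delta'$ runs over the normal subgroups of $p$-power index.

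\section{A rank inequality and nilpotent quotients}\label{sec:rank}

\subsection{Proof of Theorem \ref{rank}}
Put $\Lambda=\OO[[H/N]]$, $n=\dim M$ and $h_i=\dim_k H_i(H,M)$. Choose a resolution $P_\bullet\to\Z_p$ by free profinite $\Z_p[[H]]$-modules with $P_0=\Z_p[[H]]$. With the diagonal action, $P_i\ctimes_{\Z_p}T$ is a free profinite $\OO[[H]]$-module. Therefore
\[
C_\bullet=(P_\bullet\ctimes_{\Z_p}T)_N
\]
is a complex of free profinite $\Lambda$-modules with $C_0\cong\Lambda^n$, and
\[
H_i(C_\bullet)=H_i(N,T),\qquad H_i(k\ctimes_\Lambda C_\bullet)=H_i(H,M).
\]

Let $Y$ be the cokernel of $C_2\to C_1$. Then $k\ctimes_\Lambda Y$ is the cokernel of $k\ctimes_\Lambda C_2\to k\ctimes_\Lambda C_1$, which has dimension
\[
g=h_1+n-h_0.
\]
This is finite by (1). By the topological Nakayama lemma, $Y$ is minimally generated by $g$ elements.

By (3), the sequence $C_3\to C_2\to C_1\to Y\to0$ is exact. Enlarge $C_4$ by a free summand to make it exact at $C_3$ too, and continue to a free resolution of $Y$. This shows that $\Tor_1^\Lambda(k,Y)\cong H_2(H,M)$ and that $\Tor_2^\Lambda(k,Y)$ is a quotient of $H_3(H,M)$. The latter is zero by (2). As $\Lambda$ is local and Noetherian, $h_2$ is finite and the minimal resolution of $Y$ is
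\[
0\to\Lambda^{h_2}\to\Lambda^g\to Y\to0.
\]
Hence $\rk Y=g-h_2$.

There is also an exact sequence $Y\to C_0\to H_0(C_\bullet)\to0$, and $H_0(C_\bullet)$ is generated by $h_0$ elements. Thus $\rk Y\ge n-h_0$. Comparing the two expressions gives $h_2\le h_1$. \qed

\subsection{Free-by-nilpotent groups}
Throughout, a group is {\bf free-by-nilpotent} if it has a free normal subgroup, of any rank, whose quotient is finitely generated, torsion-free and nilpotent. This property passes to finite index subgroups.

\begin{pro}\label{kernel}
Let $\pi$ be a good group of type $FP_\infty$. Let $\phi\colon\pi\to\Gamma$ be an epimorphism onto a nilpotent group, with free kernel. Let $\Gamma_p$ be the pro-$p$ completion of $\Gamma$ and put $\mathcal N=\ker(\wh\pi\to\Gamma_p)$. Then $\cd_p\mathcal N\le1$.
\end{pro}

\begin{proof}
It suffices to show that $H_2(V,\F_p)=0$ for every open subgroup $V$ of $\mathcal N$. Indeed, the same then holds for a Sylow $p$-subgroup of $\mathcal N$, which is therefore free pro-$p$.

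Write $V=\wh U\cap\mathcal N$, where $U$ has finite index in $\pi$, and put $\Delta=\phi(U)$. The pro-$p$ topology of a finitely generated nilpotent group induces the pro-$p$ topology on each subgroup. So $\wh U/V$ is the pro-$p$ completion of $\Delta$. Let $\Delta_i$ run over the normal subgroups of $p$-power index in $\Delta$, and put $U_i=U\cap\phi^{-1}(\Delta_i)$. Then $V=\bigcap_i\wh{U_i}$, and goodness gives
\[
H_2(V,\F_p)=\varprojlim_i H_2(U_i,\F_p).
\]

Take a resolution of $\F_p$ by finitely generated free $\F_pU$-modules, and let $C_\bullet$ be its complex of coinvariants under $U\cap\ker\phi$. It is a complex of finitely generated free $\F_p\Delta$-modules. Since $U\cap\ker\phi$ is free, $H_2(C_\bullet)=0$. By Shapiro's lemma,
\[
H_2(U_i,\F_p)=H_2\bigl(\F_p[\Delta/\Delta_i]\otimes_{\F_p\Delta}C_\bullet\bigr).
\]
These complexes consist of finite modules, so homology commutes with their inverse limit. That limit is the $I$-adic completion of $C_\bullet$. By exactness of completion, its second homology is zero.
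\end{proof}

\begin{cor}\label{dimtwo}
Let $\pi$ be a good free-by-nilpotent group of type $FP_\infty$. Let $L$ be a closed subgroup of $\wh\pi$ and $M$ a finite $\F_p[[L]]$-module. If $H^3(L,M)=0$, then $h^2(L,M)\le h^1(L,M)$.
\end{cor}

\begin{proof}
We may assume that $h^1(L,M)$ is finite. With $\mathcal N$ as in Proposition~\ref{kernel}, put $N=L\cap\mathcal N$. Then $\cd_pN\le1$. The group $L/N$ is a closed subgroup of $\Gamma_p$, so it is $p$-adic analytic and pro-$p$. Apply Theorem~\ref{rank} with $\OO=\F_p$ and $T=M^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{freebycyclic}]
By Lemma~\ref{virtual}, we may assume that the group $\pi$ is free-by-cyclic, with trivial or infinite cyclic quotient. It has cohomological dimension at most $2$ and is finitely presented \cite{FH99}, so it is of type $FP_\infty$. By goodness, $\cd_p\wh\pi\le2$ for every $p$. Now Corollary~\ref{dimtwo} and \eqref{h1} show that $\wh\pi$ is linearly coherent.

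Finitely generated one-relator groups with torsion are virtually free-by-cyclic \cite{KL24}. They are virtually compact special \cite{Wi21}, and hence good \cite{MZ16}.
\end{proof}

\section{Closed aspherical $3$-manifolds}\label{sec:asph}

\subsection{Nilpotent quotients}
For manifolds with a hyperbolic piece, the next statement follows from virtual fibring. For the others we give a direct construction.

\begin{pro}\label{covers}
Every closed orientable aspherical $3$-manifold $Y$ has a finite cover that is a torus bundle over the circle or has free-by-nilpotent fundamental group.
\end{pro}

\begin{proof}
By geometrisation, $Y$ is finitely covered by a torus bundle, or it falls under one of the three cases below. In each case, $\pi$ denotes the fundamental group of the cover chosen.

Let $\mathcal H$ be the group of upper unitriangular $3\times3$ rational matrices, and identify its centre with $(\Q,+)$. Fix a non-central element $a\in\mathcal H$. No non-trivial power of $a$ is central, and for each $t\in\Q$ there is $b_t\in\mathcal H$ with $[a,b_t]=t$.

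\smallskip
\emph{Case 1: the geometric decomposition of $Y$ has a hyperbolic piece.} By \cite{Ag13,Wi21,PW18}, some finite cover fibres over the circle and has first Betti number $b\ge2$; see also \cite{AFW}. The kernel of $\pi\to H_1(\pi,\Z)/\mathrm{torsion}$ lies in the fibre group, with quotient $\Z^{b-1}$. It has infinite index in a surface group, so it is free.

\smallskip
\emph{Case 2: $Y$ is Seifert fibred.} Some finite cover is an orientable circle bundle over a closed orientable surface $R$ of positive genus. So
\[
\pi=\Bigl\langle x_i,y_i,f \Bigm| f\text{ central},\ \prod_i[x_i,y_i]=f^e\Bigr\rangle .
\]
Define $\phi\colon\pi\to\mathcal H$ by $f\mapsto 1\in\Q$, $x_1\mapsto a$ and $y_1\mapsto b_e$, sending the other generators to the identity. The kernel meets $\langle f\rangle$ trivially, so it embeds in $\pi_1R$. Its image contains no non-trivial power of $x_1$. Hence it has infinite index and is free.

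\smallskip
\emph{Case 3: $Y$ is a non-geometric graph manifold.} By \cite[Lemma 2.1]{KL98}, some finite cover has all its pieces of the form $R_v\times S^1$, where $R_v$ is an orientable surface of positive genus with non-empty boundary. After a further double cover if necessary, the dual graph is bipartite. In particular, it has no loops. The vertex groups are
\[
\pi_v=\Bigl\langle x_i,y_i,c_e,f_v\Bigm| f_v\text{ central},\ \prod_i[x_i,y_i]=\prod_e c_e\Bigr\rangle ,
\]
where $e$ runs over the edges at $v$. The edge group $\pi_e\cong\Z^2$ is generated by $c_e$ and $f_v$. If $e$ joins $v$ to $w$, then $f_v$ and $f_w$ are linearly independent in $\pi_e$, since the decomposition is minimal.

Let $u$ be a $\Q$-valued function on the vertices. For each edge $e$ joining $v$ to $w$, there is a unique homomorphism $u_e\colon\pi_e\to\Q$ with $u_e(f_v)=u(v)$ and $u_e(f_w)=u(w)$. Map $\pi_v$ to $\mathcal H$ by
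\[
f_v\mapsto u(v),\qquad c_e\mapsto u_e(c_e),\qquad x_1\mapsto a,\qquad y_1\mapsto b_t,\quad\text{where } t=\sum_eu_e(c_e),
\]
sending the other generators to the identity. These maps restrict to $u_e$ on $\pi_e$ from both sides. Sending the stable letters to the identity, we obtain a homomorphism $\phi_u\colon\pi\to\mathcal H$.

Let $\phi$ be the product of the $\phi_u$, as $u$ runs over the indicator functions of the vertices. Its image is finitely generated, torsion-free and nilpotent. The two ends of each edge are distinct, so $\phi$ is injective on every edge group. The group $\pi_v\cap\ker\phi$ meets $\langle f_v\rangle$ trivially, so it embeds in the free group $\pi_1R_v$. Thus $\ker\phi$ acts on the Bass--Serre tree with trivial edge stabilisers and free vertex stabilisers. It is therefore free.
\end{proof}

\subsection{Closed subgroups}
The subgroups in the next two propositions need not be finitely generated.

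\begin{pro}\label{aspherical}
Let $\pi$ be the fundamental group of a closed orientable aspherical $3$-manifold, and assume that $\pi$ is free-by-nilpotent. For every closed subgroup $L$ of $\wh\pi$ and every finite $\F_p[[L]]$-module $M$,
\[
h^2(L,M)\le h^1(L,M)+h^1(L,M^*).
\]
\end{pro}

\begin{proof}
Choose an open normal subgroup $W$ of $\wh\pi$ such that $L\cap W$ acts trivially on $M$. Then $M$ is an $LW$-module on which $W$ acts trivially. Let $U$ run over the open subgroups with $L\le U\le LW$. They all have the same image in the automorphism group of $M$. By goodness and Poincar\'e duality for the corresponding finite covers,
\[
H^3(U,M)\cong M_U,\qquad h^2(U,M)=h^1(U,M^*).
\]
For $U'\le U$, corestriction on $H^3$ corresponds to the natural map $M_{U'}\to M_U$. It is therefore an isomorphism.

Suppose first that $p^\infty$ divides $[\wh\pi:L]$. Each $U$ then contains some $U'$ of index divisible by $p$. Restriction followed by corestriction is multiplication by the index, so the restriction $H^3(U,M)\to H^3(U',M)$ is zero. Hence $H^3(L,M)=0$. Corollary~\ref{dimtwo} gives $h^2(L,M)\le h^1(L,M)$.

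Otherwise, $[U:L]$ is prime to $p$ for all sufficiently small $U$. For such $U$, the group $H^1(U,M^*)$ embeds in $H^1(L,M^*)$. Thus $h^2(U,M)\le h^1(L,M^*)$. The same bound holds for the direct limit $H^2(L,M)$.
\end{proof}

For torus bundles this inequality can fail. Take a subgroup $\Z_p^2\rtimes\Z_\ell$ with $\ell\ne p$, where the action modulo $p$ has determinant one and no fixed vector. It has $H^1=0$ and $H^2\neq0$ with coefficients in $\F_p$. We use the following substitute. For a character $\chi$ with values in $k^\times$, write $k(\chi)$ for the corresponding one-dimensional module.

\begin{pro}\label{torus}
Let $L$ be a closed subgroup of a semidirect product $\wh\Z^2\rtimes\wh\Z$, and let $M$ be a finite $\F_p[[L]]$-module. Put $k=\F_{p^2}$. Then:
\begin{enumerate}
\item $h^2(L,M)\le3\dim M$.
\item If $H^2(L,M)\neq0$, there is a continuous character $\chi\colon L\to k^\times$ such that $H^1(L,k(\chi))\ne0$.
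\end{enumerate}
\end{pro}

\begin{proof}
The group $L$ has a subnormal series with three factors, each a closed subgroup of $\wh\Z$. For such a factor $Z$ and a finite $\F_p[[Z]]$-module $V$, the numbers $h^0(Z,V)$ and $h^1(Z,V)$ are at most $\dim V$, and the higher cohomology vanishes. Applying the Hochschild--Serre spectral sequence twice gives $h^i(L,M)\le\binom3i\dim M$. This proves (1).

For (2), note that $p$ divides the order of $L$. Put $A=L\cap\wh\Z^2$. If $p$ divides the order of the procyclic group $L/A$, take $\chi$ trivial. Otherwise $H^1(A,\F_p)$ has dimension $1$ or $2$. A generator of $L/A$ then has an eigenvector in $H^1(A,k)$, on which $L/A$ acts by a character $\chi^{-1}$. Since $L/A$ has order prime to $p$,
\[
H^1(L,k(\chi))=\bigl(H^1(A,k)\otimes_k k(\chi)\bigr)^{L/A}\neq0.\qedhere
\]
\end{proof}

\section{Group pairs and free products}\label{sec:free}

\subsection{Cohomology and stabilisers}
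Let a profinite group $H$ act continuously on a profinite space $X$, and let $M$ be any finite $H$-module. Write $C(X,M)$ for the discrete $H$-module of continuous functions $X\to M$, with $(hf)(x)=hf(h^{-1}x)$. Evaluation at a point $x$ with stabiliser $H_x$ induces maps
\[
\rho_x\colon H^i(H,C(X,M))\to H^i(H_x,M).
\]
The next lemma is standard.

\begin{lem}\label{stalks}
\begin{enumerate}
\item If $x_1,\dots,x_n$ lie in distinct orbits, then $(\rho_{x_1},\dots,\rho_{x_n})$ is surjective.
\item A class killed by $\rho_x$ for one point $x$ in each orbit is zero.
\end{enumerate}
\end{lem}

\begin{proof}
The module $C(Hx,M)$ is the direct limit of the modules $C(Y,M)$, where $Y$ runs over the invariant clopen neighbourhoods of the orbit $Hx$. By Shapiro's lemma,
\[
H^i(H_x,M)=\varinjlim_Y H^i(H,C(Y,M)).
\]
Each $C(Y,M)$ is a direct summand of $C(X,M)$. Finitely many distinct orbits have pairwise disjoint invariant clopen neighbourhoods, and this gives (1). A class as in (2) vanishes on an invariant clopen neighbourhood of each orbit. By compactness, it vanishes on all the parts of a finite invariant clopen partition of $X$. So it is zero.
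\end{proof}

Now let $\pi=F*\pi_1*\dots*\pi_s$, where $F$ is a finitely generated free group and each $\pi_i$ is finitely generated. Put $G=\wh\pi$. Each $\pi_i$ is a retract of $\pi$, so its closure $G_i$ in $G$ is isomorphic to $\wh{\pi_i}$. Consider the $G$-space
\[
X=G\sqcup G/G_1\sqcup\dots\sqcup G/G_s.
\]

\begin{pro}\label{pair}
Let $H$ be a closed subgroup of $G$ and $M$ a finite $H$-module. Let $\mathcal T\subset X$ be a set of representatives for the $H$-orbits. Then:
\begin{enumerate}
\item The restriction $H^2(H,M)\to\prod_{x\in \mathcal T}H^2(H_x,M)$ is injective.
\item For every finite subset $\mathcal T_0\subset\mathcal T$, the restriction $H^1(H,M)\to\prod_{x\in\mathcal T_0}H^1(H_x,M)$ is surjective.
\end{enumerate}
\end{pro}

\begin{proof}
The group $\pi$ acts cocompactly on a tree $\mathcal B$ with trivial edge stabilisers and with vertex set $\pi\sqcup\bigsqcup_i\pi/\pi_i$. Let $U$ run over the normal subgroups of finite index in $\pi$. The inverse limit of the finite graphs $U\backslash\mathcal B$ has vertex space $X$. Its edge space $E$ is a finite union of copies of $G$.

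Every finite cover of $U\backslash\mathcal B$ is itself covered by some $U'\backslash\mathcal B$. Hence the direct limit of the groups $H^1(U\backslash\mathcal B,M)$, with constant coefficients, is zero. The direct limit of the cochain complexes thus gives an exact sequence of $H$-modules
\[
0\to M\to C(X,M)\to C(E,M)\to0.
\]
As $H$ acts freely on $E$, Lemma~\ref{stalks}(2) gives $H^1(H,C(E,M))=0$. Therefore the map $H^i(H,M)\to H^i(H,C(X,M))$ is surjective for $i=1$ and injective for $i=2$. Its composition with $\rho_x$ is restriction to $H_x$. Both statements now follow from Lemma~\ref{stalks}.
\end{proof}

\begin{thm}\label{sums}
Suppose that each $\pi_i$ is the fundamental group of a closed orientable aspherical $3$-manifold, and that it is free-by-nilpotent or of the form $\Z^2\rtimes\Z$. Then $G$ is linearly coherent with constant $5$.
\end{thm}

\begin{proof}
Let $H\le G$ be generated by $d$ elements and let $M$ be a finite $\F_p[[H]]$-module. Let $\mathcal T_1$ consist of those $x\in\mathcal T$ that lie in some $G/G_i$ with $\pi_i$ free-by-nilpotent. Let $\mathcal T_2$ consist of the other $x\in\mathcal T$ for which $H^2(H_x,M)\ne0$. The points of $G\subset X$ have trivial stabilisers. So for $x\in\mathcal T_2$, the group $H_x$ is a closed subgroup of some $\wh\Z^2\rtimes\wh\Z$.

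By Proposition~\ref{pair}(2) and \eqref{h1},
\[
\sum_{x\in\mathcal T}h^1(H_x,M)\le h^1(H,M)\le d\dim M.
\]
The same holds for $M^*$. Proposition~\ref{aspherical} then gives
\begin{equation}\label{first}
\sum_{x\in\mathcal T_1}h^2(H_x,M)\le2d\dim M.
\end{equation}

We claim that $|\mathcal T_2|\le d$. Let $x_1,\dots,x_n\in\mathcal T_2$ be distinct, and put $k=\F_{p^2}$. By Proposition~\ref{torus}(2), there are characters $\chi_j\colon H_{x_j}\to k^\times$ with $H^1(H_{x_j},k(\chi_j))\ne0$. Apply Proposition~\ref{pair}(2) to the trivial module $k^\times$. This gives a single character $\chi\colon H\to k^\times$ that restricts to $\chi_j$ on $H_{x_j}$ for every $j$. Applying Proposition~\ref{pair}(2) again, now to $k(\chi)$, we obtain
\[
n\le\sum_{j=1}^n\dim_kH^1(H_{x_j},k(\chi))\le\dim_kH^1(H,k(\chi))\le d.
\]
This proves the claim. By Proposition~\ref{torus}(1),
\begin{equation}\label{second}
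\sum_{x\in\mathcal T_2}h^2(H_x,M)\le3d\dim M.
\end{equation}
Finally, Proposition~\ref{pair}(1), \eqref{first} and \eqref{second} give $h^2(H,M)\le5d\dim M$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Theorem~\ref{lubotzky}, it suffices to show that $\wh\pi$ is linearly coherent. By the compact core theorem \cite{Sc73b}, we may assume that the manifold is compact. If it has boundary, it is a retract of its double, so $\wh\pi$ embeds in the profinite completion of the fundamental group of the double. We may therefore assume that the manifold is closed. By Lemma~\ref{virtual}, we may also assume that it is orientable.

The prime decomposition writes $\pi$ as a free product of finitely many groups $A_j$. Each is finite, infinite cyclic, or the fundamental group of a closed orientable aspherical $3$-manifold. Choose a normal subgroup $B_j$ of finite index in $A_j$ as follows. It is trivial in the first case and equal to $A_j$ in the second. In the third case it is free-by-nilpotent or of the form $\Z^2\rtimes\Z$. This is possible by Proposition~\ref{covers}, since both properties pass to finite index subgroups.

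By the Kurosh subgroup theorem, the kernel of $\pi\to\prod_jA_j/B_j$ is the free product of a finitely generated free group and finitely many conjugates of the $B_j$. Its profinite completion is linearly coherent by Theorem~\ref{sums}, and it is open in $\wh\pi$. Lemma~\ref{virtual} finishes the proof. \qed

\section{Galois groups with restricted ramification}\label{sec:galois}

Let $K$, $\Sigma$, $S$ and $G$ be as in Theorem~\ref{galois}, and write $G=\Gal(\Omega/K)$. If $2\in\Sigma$, then $K(\sqrt{-1})\subset\Omega$. Moreover, $\Omega$ is also the maximal prosolvable pro-$\Sigma$ extension of $K(\sqrt{-1})$ inside $K_S$. So, by Lemma~\ref{virtual}, it is enough to prove linear coherence when $K$ is totally imaginary or $2\notin\Sigma$. We assume this from now on.

Fix $p\in\Sigma$. We need three classical theorems.
\begin{itemize}
\item[(a)] We have $\cd_p\Gal(K_S/K)\le2$ \cite[\S8.3]{NSW}.
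\item[(b)] Neumann's theorem: since $\Omega$ has no proper Galois $p$-extension inside $K_S$, we have $H^i(\Gal(K_S/\Omega),\F_p)=0$ for all $i\ge1$ \cite[\S10.4]{NSW}.
\item[(c)] The weak Leopoldt conjecture holds for cyclotomic towers: if $F\subset K_S$ is a finite extension of $K$, with cyclotomic $\Z_p$-extension $F_\infty$, then
\[
H^2(\Gal(K_S/F_\infty),\Q_p/\Z_p)=0
\]
\cite[\S10.3]{NSW}. The case of infinite $S$ follows from that of finite $S$ by taking a direct limit.
\end{itemize}
By (b), inflation identifies the cohomology of a closed subgroup of $G$ with that of its preimage in $\Gal(K_S/K)$, for $p$-primary torsion coefficients. In particular, $\cd_pG\le2$ by (a). The field $K_\infty$ is contained in $\Omega$, and we put $G_\infty=\Gal(\Omega/K_\infty)$.

\begin{lem}\label{leopoldt}
Let $N$ be a closed subgroup of $G_\infty$ and $\OO$ the ring of integers of a finite extension of $\Q_p$. Let $T$ be a finitely generated free $\OO$-module on which $N$ acts through a finite quotient. Then $H_2(N,T)=0$.
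\end{lem}

\begin{proof}
Every open subgroup of $G_\infty$ is $\Gal(\Omega/F_\infty)$ for some number field $F$ with $K\subset F\subset\Omega$. By (b) and (c), its second cohomology with coefficients in $\Q_p/\Z_p$ vanishes. Taking direct limits and dualising, we get $H_2(N',\Z_p)=0$ for every closed subgroup $N'$ of $G_\infty$.

Let $N'$ be the kernel of the action of $N$ on $T$. Then $H_2(N',T)=0$, and the transfer shows that $H_2(N,T)$ is killed by $[N:N']$. On the other hand, $H_3(N,T/pT)=0$ since $\cd_pN\le2$. So multiplication by $p$ is injective on the pro-$p$ group $H_2(N,T)$, and this group is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{galois}]
Let $H\le G$ be finitely generated and let $M$ be a simple $\F_p[[H]]$-module. We show that
\begin{equation}\label{balanced}
h^2(H,M)\le h^1(H,M).
\end{equation}
If $p\notin\Sigma$, both sides are zero. So assume that $p\in\Sigma$.

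The action on $M$ factors through a finite solvable group $Q$. The Fong--Swan theorem says that, over a sufficiently large finite field $k$, every simple $kQ$-module is the reduction of a lattice in characteristic zero \cite[Theorem 38]{Se77}. The module $k\otimes_{\F_p}M^*$ is semisimple. It is therefore isomorphic to $k\otimes_\OO T$ for an $\OO Q$-lattice $T$, where $\OO$ is the ring of integers of a finite extension of $\Q_p$ with residue field $k$.

Put $N=H\cap G_\infty$, so that $H/N$ is a closed subgroup of $\Z_p$. Hypothesis (1) of Theorem~\ref{rank} holds because $H$ is finitely generated. Hypothesis (2) holds because $\cd_pH\le2$, and (3) is Lemma~\ref{leopoldt}. The conclusion of that theorem, after dualising, is \eqref{balanced}.

Theorem~\ref{lubotzky} with $c=0$ now gives the stated bound on the number of relations. For an arbitrary finite $\F_p[[H]]$-module, sum \eqref{balanced} and \eqref{h1} over a composition series. This shows that $G$ is linearly coherent with constant $1$, as required for the reduction above.
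\end{proof}

\begin{rem}\label{limits}
Solvability was used only to lift simple modules. Suppose that $H^2(\Gal(K_S/F_\infty),\F_p)=0$ for all $p\in\Sigma$ and all $F$ as in (c), as Iwasawa's conjecture $\mu=0$ predicts. Then $\cd_pG_\infty\le1$, and Theorem~\ref{rank} applies directly with $\OO=\F_p$. In that case the proof gives coherence of the full maximal pro-$\Sigma$ quotient. Our method says nothing about modules whose characteristic is not invertible in the ring of $S$-integers.
\end{rem}

\end{document}
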